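\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\mot}[1]{\mathbf{#1}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\title{Non-exceptional connected reversible Mealy automata\\
of prime size generate no infinite Burnside group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godin and Klimann stated in 2016 that no connected invertible-reversible
Mealy automaton of prime size~$p$ generates an infinite Burnside group.
We give a short proof, free of orbit trees and of Zelmanov's theorem,
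for all such automata outside one explicit family. This family is empty
unless $p=(q^d-1)/(q-1)$ with $q$ a prime power and $d\geq3$. We do not
settle that family, so our result falls short of the full statement. We
also show that the original argument is incomplete: a 13-state
automaton contradicts its key step.
\end{abstract}

\section{Reversible automata and the Burnside problem}

Call a group \emph{Burnside} if it is finitely generated and each of its
elements has finite order. Whether such a group can be infinite was
asked in 1902, and answered positively in 1964 through the work of Golod
and Shafarevich~\cite{Golod}. The most concrete examples, due to
Aleshin~\cite{Aleshin} and Grigorchuk~\cite{Grigorchuk}, are generated
by Mealy automata.

Those automata are not reversible, and Godin and Klimann~\cite{GK}
conjectured that no reversible example exists. This holds for automata
with two states~\cite{Klimann}, for connected automata with three
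states~\cite{KPS}, and for automata which are not
bireversible~\cite{GKP}; see~\cite{FM,CV} for later work around the
conjecture. The main theorem of~\cite{GK} asserts it for connected
automata of prime size. The argument there builds \emph{jungle trees},
counts equivalence classes of their \emph{stems}, deduces a bound on the
exponent, and concludes with Zelmanov's solution of the restricted
Burnside problem.

The conclusion of that count is false (Example~\ref{ex}), so we take
another route. The \emph{transition group} of a reversible
automaton~$\A$ is the permutation group that the input letters generate
on the states. Call a connected reversible automaton~$\A$ of prime
size~$p$ \emph{exceptional} if both of the following hold:
\begin{itemize}
\item its transition group lies between $\PSL_d(q)$ and $\PGaL_d(q)$ for
some $d\geq3$, acting on the $p=(q^d-1)/(q-1)$ points of a projective
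space;
\item it has a disconnected power, and the first one, $\A^{s+1}$, has
exactly two components, of sizes $p^s$ and $(p-1)p^s$.
\end{itemize}

\begin{theorem*}
Let $\A$ be a connected invertible-reversible Mealy automaton of prime
size which is not exceptional. If the group generated by~$\A$ is
Burnside, then it is finite.
\end{theorem*}

This is the whole statement of~\cite{GK} for every prime outside a set
of relative density zero, whose members below $1000$ are $7$, $13$,
$31$, $73$, $127$, $307$ and $757$. \textbf{For exceptional automata the
statement is neither proved nor disproved here.}

The idea is to let the input letters act on the Cayley graph of the
group. Torsion provides closed paths that are rotated by a symmetry.
Fixing the neighbours of such a path defines a subgroup of finite index
in a vertex stabiliser, and we show that this subgroup is trivial
because its normaliser is vertex-transitive. The only deep result we
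quote is the list of transitive groups of prime degree. It rests on the
classification of finite simple groups, as does the restricted Burnside
problem for general exponents. The list is not needed when the
transition group is solvable, alternating or symmetric.

Several ingredients are borrowed. The action on the Cayley graph comes
from~\cite{MNS,GM,Francoeur}. Lemma~\ref{lem:closed} is a form of the
criterion on self-liftable branches of Klimann, Picantin and
Savchuk~\cite{KPS}, and the integer~$s$ is Klimann's connection
degree~\cite{Klimann}. Shifting stabilisers along a path goes back to
Tutte~\cite{Tutte}, and subnormal chains of local kernels to Wielandt
and Thompson~\cite{Thompson}. The closest precedent I know for
Section~\ref{sec:tracks} is Trofimov's method of
tracks~\cite{Trofimov07} (see also~\cite{BM}), and no novelty is claimed
for that method. What we need from these sources is proved below.

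Section~\ref{sec:basic} fixes the notation. Section~\ref{sec:cayley}
turns the automaton into a group acting on a graph, and
Section~\ref{sec:tracks} studies the closed paths of this graph. The
theorem is proved in Section~\ref{sec:main}, which ends with the
13-state example.

\section{Basic notions}\label{sec:basic}

\subsection{Automata and their groups}

A \emph{Mealy automaton} $\A=(Q,\Sigma,\delta,\rho)$ consists of
non-empty finite sets $Q$ of states and $\Sigma$ of letters, with maps
$\delta_i\colon Q\to Q$ for $i\in\Sigma$ and
$\rho_x\colon\Sigma\to\Sigma$ for $x\in Q$. Its \emph{size} is~$|Q|$. It
is \emph{invertible} if every $\rho_x$ is bijective, and
\emph{reversible} if every $\delta_i$ is. The maps extend to
length-preserving maps on words, with
$\rho_{x_1\cdots x_n}=\rho_{x_n}\circ\dots\circ\rho_{x_1}$ and
\begin{equation}\label{eq:rules}
\rho_{\mot u}(i\mot s)=\rho_{\mot u}(i)\,\rho_{\delta_i(\mot u)}(\mot s),
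\qquad
\delta_i(\mot{uv})=\delta_i(\mot u)\,\delta_{\rho_{\mot u}(i)}(\mot v)
\end{equation}
for $\mot u,\mot v\in Q^*$, $i\in\Sigma$ and $\mot s\in\Sigma^*$. An
invertible automaton \emph{generates} the group
$\langle\rho_x : x\in Q\rangle$ of permutations of~$\Sigma^*$. We write
$[\mot u]$ for $\rho_{\mot u}$, and multiply in this group so that
$[\mot u][\mot v]=[\mot{uv}]$.

If $\A$ is reversible, the $\delta_i$ permute $Q^n$. The orbits of the
group they generate there are the \emph{components} of the power~$\A^n$.
In particular, $\A$ is \emph{connected} when its transition group
$T=\langle\delta_i : i\in\Sigma\rangle\leq\mathrm{Sym}(Q)$ is
transitive.

\subsection{Permutation groups}

Subscripts denote stabilisers. We use two elementary facts.
\begin{itemize}
\item[(P1)] A transitive action of prime degree, or a 2-transitive
action, preserves no non-trivial partition. Hence a normal subgroup acts
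either trivially or transitively.
\item[(P2)] If a finite group is transitive on $m$ points, then so is
every subgroup whose index is coprime to~$m$.
\end{itemize}
The following result is due to Galois in case~(a), and otherwise follows
from the classification of finite simple groups;
see~\cite{Cameron,Guralnick} and the summary in~\cite[Section~1]{JZ}.

\begin{theorem}\label{thm:list}
A transitive permutation group $F$ of prime degree~$p$ is of one of the
following types.
\begin{itemize}
\item[(a)] $F$ is solvable, and is a group of affine maps
of~$\mathbb F_p$.
\item[(b)] $p=11$ and $F=\PSL_2(11)$. Its subgroups of index~$11$ are
isomorphic to~$A_5$.
\item[(c)] $p\geq5$ and $F$ is $A_p$, $S_p$, $M_{11}$ or $M_{23}$, or
lies between $\PSL_2(q)$ and $\PGaL_2(q)$ where $q=p-1$ is a power
of~$2$. Up to equivalence, $F$ has a single faithful transitive action
of degree~$p$, and this action is 3-transitive.
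\item[(d)] $\PSL_d(q)\leq F\leq\PGaL_d(q)$ with $d\geq3$ and
$p=(q^d-1)/(q-1)$. The faithful transitive actions of~$F$ of degree~$p$
are those on points and on hyperplanes.
\end{itemize}
\end{theorem}

\section{Symmetries of the Cayley graph}\label{sec:cayley}

\textbf{In Sections~\ref{sec:cayley} and~\ref{sec:tracks}, $\A$ is a
connected invertible-reversible automaton of prime size~$p$ which
generates an infinite Burnside group~$G$.}

By~\eqref{eq:rules}, $[\mot u]=[\mot v]$ implies
$[\delta_i(\mot u)]=[\delta_i(\mot v)]$. So the relation $[x]=[y]$ on~$Q$
is $T$-invariant. Since $G$ is not cyclic, (P1) shows that the $p$
elements $[x]$ are distinct.

Let $\Gamma$ be the directed graph with vertex set~$G$ and an arc
$g\to g[x]$, labelled~$x$, for each $g\in G$ and $x\in Q$. Its in- and
out-degrees equal~$p$. It is strongly connected, because the inverse of
a generator is one of its positive powers. An \emph{$n$-path} is a
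sequence of $n$ consecutive arcs, with repetitions allowed.
Automorphisms preserve directions but may change labels.

\begin{lemma}\label{lem:L}
The maps $[\mot u]\mapsto[\delta_i(\mot u)]$ generate an infinite
group~$H$ of automorphisms of~$\Gamma$. In the group~$L$ generated
by~$H$ and the left translations, the stabiliser of the vertex~$1$
is~$H$.
\end{lemma}

\begin{proof}
These maps, still written $\delta_i$, are well defined and fix~$1$. They
map each finite set $\{[\mot u] : |\mot u|\leq n\}$ onto itself, so they
are bijections of~$G$. By~\eqref{eq:rules},
$\delta_i(gh)=\delta_i(g)\,\delta_{g(i)}(h)$. Taking $h=[x]$ shows that
$\delta_i$ maps the out-neighbours of~$g$ onto those of~$\delta_i(g)$,
so $\delta_i$ is an automorphism. Writing $\lambda_g$ for left
translation by~$g$, the same identity gives
\[
\delta_i\circ\lambda_g=\lambda_{\delta_i(g)}\circ\delta_{g(i)},
\qquad
\delta_i^{-1}\circ\lambda_{\delta_i(g)}=\lambda_g\circ\delta_{g(i)}^{-1}.
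\]
Hence $L=\bigcup_g\lambda_gH$ and $L_1=H$.

By~\eqref{eq:rules} again, every $g\in G$ is induced by a state of a
Mealy automaton over~$\Sigma$ whose stateset is the $H$-orbit of~$g$.
There are finitely many automata over~$\Sigma$ of each size. So if $H$
were finite, $G$ would be finite.
\end{proof}

The automorphism $\delta_i$ sends the path from~$1$ labelled~$\mot u$ to
the path from~$1$ labelled~$\delta_i(\mot u)$. Thus two $n$-paths are in
the same $L$-orbit exactly when their labels are in the same component
of~$\A^n$.

\begin{lemma}\label{lem:closed}
If $\gamma\in L$ sends a vertex~$g_0$ to one of its out-neighbours, then
the sequence $g_i=\gamma^i(g_0)$, $i\in\mathbb Z$, is periodic.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the orbit of~$g_1$ under the pointwise stabiliser of
$g_{-n},\dots,g_0$ in~$L$. These finite sets decrease, so there is~$m$
with $\Omega_n=\Omega_m$ for all $n\geq m$. Call an $n$-path \emph{good}
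if it lies in the $L$-orbit of $(g_0,\dots,g_n)$. This depends only on
its label, and all subpaths of $(g_i)$ are good.

We claim that a path of length at least $m+1$ is good whenever all its
$(m+1)$-subpaths are. Take such a path, of length $n+1>m+1$. By
induction we may move it to a path $(g_{-n},\dots,g_0,h)$. Its last
$m+1$ arcs form a good path, so $h\in\Omega_m=\Omega_n$. The claim
follows.

Let $x_1x_2\cdots$ be the label of $(g_0,g_1,\dots)$. Choose $i<j$ such
that the same factor of length $m+1$ starts at positions $i$ and~$j$,
and put $\mot u=x_i\cdots x_{j-1}$. Every factor of length $m+1$ of a
power of~$\mot u$ occurs in $x_i\cdots x_{j+m}$. So large powers
of~$\mot u$ label good paths. Since $[\mot u]$ has finite order, one of
these paths is closed. Hence $g_n=g_0$ for some $n>0$.
\end{proof}

If $x\neq y$ are states and $[x]$ has order~$n$, then $x^n$ labels a
closed path and $x^{n-1}y$ does not. So $\A$ has a first disconnected
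power $\A^{s+1}$, with $s\geq1$.

\begin{definition}
Let $\Delta$ be the directed graph whose vertices are the $(s-1)$-paths
of~$\Gamma$, with an arc from $(g_0,\dots,g_{s-1})$ to $(g_1,\dots,g_s)$
for each $s$-path $(g_0,\dots,g_s)$. For a vertex~$v$ of~$\Delta$, let
$R_v$ be the kernel of the action of~$L_v$ on the out-neighbours of~$v$.
\end{definition}

The graph $\Delta$ is strongly connected, with in- and out-degrees~$p$.
The group~$L$ acts faithfully on it. By the choice of~$s$, this action
is transitive on vertices and on arcs, but not on 2-paths. Each $L_v$
has finite index in a conjugate of~$H$, so it is infinite.

Fix a vertex~$v$ of~$\Delta$. Let $X$ and $Y$ be its sets of in- and
out-neighbours, and put $F=L_v/R_v$.

\begin{lemma}\label{lem:F}
The kernel of the action of~$L_v$ on~$X$ is also~$R_v$. Thus $F$ acts
faithfully and transitively on both $X$ and~$Y$. As a permutation group
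on~$Y$, it is isomorphic to~$T$.
\end{lemma}

\begin{proof}
The group $L_v$ is transitive on~$X$ and on~$Y$, but not on $X\times Y$.
So the kernel of either action is intransitive on the other set, and
acts trivially on it by~(P1).

Let $g\in G$ be the last vertex of the path~$v$. By Lemma~\ref{lem:L},
$L_g$ induces a copy of~$T$ on the out-neighbours of~$g$, which we
identify with~$Y$. As $[L_g:L_v]=p^{s-1}$, the index of~$F$ in this copy
is a power of~$p$. But $p$ divides~$|F|$ and $p^2$ does not divide~$p!$,
so the index is~$1$.
\end{proof}

\section{Tracks}\label{sec:tracks}

\subsection{The kernel of a track}

Let $a\in X$ and $b\in Y$ be arbitrary. Choose $\gamma\in L$ sending the
arc $(a,v)$ to the arc $(v,b)$. Its \emph{track} is the sequence
$v_i=\gamma^i(v)$, $i\in\mathbb Z$, so that
$(v_{-1},v_0,v_1)=(a,v,b)$. The track is periodic, by
Lemma~\ref{lem:closed} applied to the first vertex of the path~$v$. For
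$I\subseteq\mathbb Z$ put
\[
L_I=\bigcap_{i\in I}L_{v_i},\qquad R_I=\bigcap_{i\in I}R_{v_i}.
\]
Conjugation by~$\gamma$ shifts $I$ by one, so $\gamma$ normalises
$U=R_{\mathbb Z}$. By periodicity there is a least $t\geq0$ with
$R_{[0,t]}=U$.

By Lemma~\ref{lem:F}, the normal subgroup $R_{v_i}$ of $L_{v_i}$ fixes
both $v_{i-1}$ and $v_{i+1}$. For $j\geq1$ we may therefore define
\[
P_j^+,\ D_j^+,\ P_j^-,\ D_j^-
\quad\text{as the images in $F$ of}\quad
L_{[0,j]},\ R_{[1,j]},\ L_{[-j,0]},\ R_{[-j,-1]},
\]
and we have
\begin{equation}\label{eq:chain}
P_1^-=F_a,\qquad P_1^+=F_b,\qquad
D_j^\pm\trianglelefteq P_j^\pm,\qquad
D_{j+1}^\pm\leq D_j^\pm\leq P_{j+1}^\pm\leq P_j^\pm.
\end{equation}
In particular $D_{j+1}^\pm\trianglelefteq D_j^\pm$. So $D_j^-$ is
subnormal in~$F_a$, and $D_j^+$ is subnormal in~$F_b$.

\begin{proposition}\label{prop:key}
We have $t\geq1$, the groups $D_t^-$ and $D_t^+$ are non-trivial, and
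$E=\langle D_t^-,D_t^+\rangle$ is intransitive on~$Y$.
\end{proposition}

\begin{proof}
The infinite group $L_v$ has finite orbits on~$\Delta$, and $U$ is the
pointwise stabiliser of a finite set of vertices. Hence $U\neq1$.

Let $N$ be the normaliser of~$U$ in~$L$, and suppose that $N_v$ is
transitive on~$Y$. Since $\gamma\in N$, the orbit $Nv$ contains~$b$,
hence all of~$Y$. This orbit is then closed under taking out-neighbours,
so it contains every vertex. As $U$ is normal in~$N$ and fixes~$v$, it
fixes every vertex, a contradiction. Thus $N_v$ is intransitive on~$Y$.

In particular $U\neq R_v$, so $t\geq1$. Each of the subgroups
$R_{[1,t]}$ and $R_{[-t,-1]}$ of~$L_v$ meets the normal subgroup~$R_v$
exactly in~$U$. Both therefore lie in~$N_v$, and $E$ is intransitive. By
the minimality of~$t$, both are larger than~$U$, so their images in~$F$
are non-trivial.
\end{proof}

\subsection{Double transitivity along a track}

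\begin{proposition}\label{prop:two}
The actions of~$F_a$ on the orbit $F_ab\subseteq Y$ and of~$F_b$ on the
orbit $F_ba\subseteq X$ cannot both be faithful and 2-transitive.
\end{proposition}

\begin{proof}
Suppose that they are. Since $|F_a|=|F_b|$, the two orbits have the same
size $k\geq2$. Below, groups with a minus sign act on~$F_ab$, and groups
with a plus sign act on~$F_ba$.

We show by induction that $P_j^-$ and $P_j^+$ are 2-transitive for
$1\leq j\leq t$. The case $j=1$ is our assumption. Suppose it holds for
some $j<t$. The normal subgroups $D_j^\pm$ contain $D_t^\pm\neq1$, so
they are transitive by~(P1). By~\eqref{eq:chain}, so are the
groups~$P_{j+1}^\pm$. The index $[P_j^+:P_{j+1}^+]$ divides
\[
[L_{[0,j]}:L_{[0,j+1]}]=[L_{[-j,0]}:L_{[-j,1]}]=|P_j^-b|=k.
\]
As both groups are transitive, this index equals
$[(P_j^+)_a:(P_{j+1}^+)_a]$. It is coprime to $k-1$, so by~(P2) the
group $(P_{j+1}^+)_a$ is transitive on the other $k-1$ points. Thus
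$P_{j+1}^+$ is 2-transitive, and symmetrically so is~$P_{j+1}^-$.

By~(P1), it follows that $D_t^-$ and $D_t^+$ are transitive. Consider
the bipartite graph on $X\sqcup Y$ whose edges form the $F$-orbit of
$(a,b)$. Its components induce an $F$-invariant partition of~$Y$ with
parts of size at least~$k$, so it is connected by~(P1). The $E$-orbit of
$(a,b)$ contains all edges at~$a$ and all edges at~$b$. It is therefore
closed under adjacency of edges, and contains every edge. So $E$ is
transitive on~$Y$, contradicting Proposition~\ref{prop:key}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
If a connected invertible-reversible Mealy automaton of prime size
generates an infinite Burnside group, then it is exceptional.
\end{theorem}

\begin{proof}
Keep the notation above and fix $a\in X$. By
Proposition~\ref{prop:key}, $F_a\neq1$. So we can choose $b\in Y$ not
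fixed by~$F_a$, and we use the track of this pair. We go through the
cases of Theorem~\ref{thm:list}.

(a) A non-trivial element of~$F$ fixes at most one point of~$Y$. A
subgroup of order prime to~$p$ embeds in $\mathbb F_p^\times$, so it is
abelian. This applies to~$F_a$ and to the intransitive group~$E$. Now
$b$ is the only fixed point of~$D_t^+$, so $E$ fixes~$b$. Then $b$ is
the only fixed point of~$D_t^-$, so $F_a$ fixes~$b$, a contradiction.

(b) The groups $F_a$ and $F_b$ are simple, so they equal their
non-trivial subnormal subgroups $D_t^-$ and~$D_t^+$. They are distinct
and have prime index, so $E=F$. This contradicts
Proposition~\ref{prop:key}.

(c) The actions on $X$ and $Y$ are equivalent and 3-transitive. So $F_a$
fixes one point of~$Y$ and acts faithfully and 2-transitively on the
others, which form the orbit~$F_ab$. The same holds for $F_b$ on~$F_ba$.
This contradicts Proposition~\ref{prop:two}.

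(d) Suppose first that the two actions are inequivalent, say with $X$
the hyperplanes and $Y$ the points. Take $b$ outside the hyperplane~$a$.
The group $F_a$ acts faithfully on the affine space complementary
to~$a$. It induces at least $\mathrm{ASL}_{d-1}(q)$ there, which is
2-transitive because $d-1\geq2$. Dually, $F_b$ acts faithfully and
2-transitively on the hyperplanes missing~$b$. This again contradicts
Proposition~\ref{prop:two}.

So $F\cong T$ is of type~(d), and its actions on $X$ and $Y$ are
equivalent. Then $F_a$ has two orbits on~$Y$, of sizes $1$ and $p-1$.
These are the orbits of the stabiliser of an $s$-path of~$\Gamma$ on the
$p$ extensions of that path. As $\A^s$ is connected, $\A^{s+1}$ has two
components, of sizes $p^s$ and $(p-1)p^s$. Thus $\A$ is exceptional.
\end{proof}

It remains to explain why the exceptional case cannot be taken
from~\cite{GK}. We refer to the arXiv version of April 2016 and use its
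vocabulary; I have not examined later versions. The theorem at the end
of its Section~5.3 concerns a connected bireversible automaton of prime
size with no active self-liftable branch, and an arbitrary jungle tree.
It asserts that every state is the first letter of some stem in each
equivalence class. The proof of the main theorem there depends on this
assertion.

\begin{example}\label{ex}
Let $Q$ be the set of the $13$ points of the projective plane
over~$\mathbb F_3$, and let $(e_x)_{x\in Q}$ be the standard basis
of~$\mathbb F_2^Q$. Put
\[
\Sigma=\PGL_3(3)\times\mathbb F_2^Q,\qquad
\delta_{(\sigma,f)}(x)=\sigma(x),\qquad
\rho_x(\sigma,f)=(\sigma,f+e_x).
\]
This automaton is connected and bireversible, and its states induce
distinct maps. The letter $(\sigma,f)$ acts on~$Q^n$ by
applying~$\sigma$ to each coordinate. So the components of the powers
have bounded size, and the orbit tree has no active branch.

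The points, the pairs of distinct points, and the triples of distinct
collinear points form three components. They make up a 1-self-liftable
initial path with labels $13,12,2$. If $\{x,y,z,w\}$ is a line, the
legitimate children of the last edge are represented by $xyzx$ and
$xyzw$. Both have label~$1$, since a projectivity fixing $x$, $y$
and~$z$ fixes~$w$. The path is therefore the trunk of a jungle tree.

In a word of this tree, any three consecutive letters are distinct and
collinear, so the whole word lies on one line. By definition, two
equivalent stems occur in a common word of the tree. Hence the stems of
one class have at most $4$ different first letters, not~$13$.
\end{example}

The step that fails in~\cite{GK} is the deduction that the number of
first letters of a class divides~$p$. This would hold if the sets of
first letters partitioned~$Q$, but they may overlap. The automaton of
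Example~\ref{ex} generates a finite group, so it refutes the
intermediate theorem only, not the main statement.

Our own argument stops at the same geometry. In the exceptional case $a$
and $b$ are two points, and $D_t^-$ and $D_t^+$ might be groups of
transvections with centres $a$ and~$b$. Both would then preserve the
line~$ab$, and Proposition~\ref{prop:key} would give no contradiction.
Projective local actions are also a difficult case in the theory of
finite vertex stabilisers~\cite{Trofimov92}, and a further idea seems to
be needed for them here.

\begin{thebibliography}{99}

\bibitem{Aleshin}
S.~V. Ale\v{s}in.
Finite automata and the Burnside problem for periodic groups.
\emph{Mat. Zametki}, 11:319--328, 1972.

\bibitem{BM}
M.~Burger and S.~Mozes.
Groups acting on trees: from local to global structure.
\emph{Publ. Math. IH\'ES}, 92:113--150, 2000.

\bibitem{Cameron}
P.~J. Cameron.
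Finite permutation groups and finite simple groups.
\emph{Bull. London Math. Soc.}, 13:1--22, 1981.

\bibitem{CV}
P.-E. Caprace and J.~Vast.
Fractal anti-tori. arXiv:2606.03616, 2026.

\bibitem{Francoeur}
D.~Francoeur.
On bireversible automata and commensurators of groups in automorphisms
of their Cayley graphs. arXiv:2507.09784, 2025.

\bibitem{FM}
D.~Francoeur and I.~Mitrofanov.
On the existence of free subsemigroups in reversible automata
semigroups. \emph{Groups Geom. Dyn.}, 15:1103--1132, 2021.

\bibitem{GM}
Y.~Glasner and S.~Mozes.
Automata and square complexes.
\emph{Geom. Dedicata}, 111:43--64, 2005.

\bibitem{GK}
Th.~Godin and I.~Klimann.
Connected reversible Mealy automata of prime size cannot generate
infinite Burnside groups. arXiv:1604.03270, April 2016.
Conference version in \emph{MFCS 2016}, LIPIcs 58, 44:1--44:14.

\bibitem{GKP}
Th.~Godin, I.~Klimann, and M.~Picantin.
On torsion-free semigroups generated by invertible reversible Mealy
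automata. In \emph{LATA 2015}, LNCS 8977, pages 328--339.

\bibitem{Golod}
E.~S. Golod.
On nil-algebras and finitely approximable $p$-groups.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 28:273--276, 1964.

\bibitem{Grigorchuk}
R.~I. Grigorchuk.
On Burnside's problem on periodic groups.
\emph{Funktsional. Anal. i Prilozhen.}, 14(1):53--54, 1980.

\bibitem{Guralnick}
R.~M. Guralnick.
Subgroups of prime power index in a simple group.
\emph{J. Algebra}, 81:304--311, 1983.

\bibitem{JZ}
G.~A. Jones and A.~K. Zvonkin.
Groups of prime degree and the Bateman--Horn Conjecture.
arXiv:2106.00346, 2021.

\bibitem{Klimann}
I.~Klimann.
The finiteness of a group generated by a 2-letter invertible-reversible
Mealy automaton is decidable. In \emph{STACS 2013}; arXiv:1208.6324.

\bibitem{KPS}
I.~Klimann, M.~Picantin, and D.~Savchuk.
A connected 3-state reversible Mealy automaton cannot generate an
infinite Burnside group.
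\emph{Int. J. Found. Comput. Sci.}, 29(2):297--314, 2018.

\bibitem{MNS}
O.~Macedo\'nska, V.~Nekrashevych, and V.~Sushchansky.
Commensurators of groups and reversible automata.
\emph{Dopov. Nats. Akad. Nauk Ukr.}, (12):36--39, 2000.

\bibitem{Thompson}
J.~G. Thompson.
Bounds for orders of maximal subgroups.
\emph{J. Algebra}, 14:135--138, 1970.

\bibitem{Trofimov92}
V.~I. Trofimov.
Graphs with projective suborbits.
\emph{Math. USSR-Izv.}, 39(1):869--893, 1992.

\bibitem{Trofimov07}
V.~I. Trofimov.
Vertex stabilizers of graphs and tracks, I.
\emph{European J. Combin.}, 28:613--640, 2007.

\bibitem{Tutte}
W.~T. Tutte.
A family of cubical graphs.
\emph{Proc. Cambridge Philos. Soc.}, 43:459--474, 1947.

\end{thebibliography}
\end{document}
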